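\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}
\renewcommand*{\theassumption}{\Alph{assumption}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\prox}{\operatorname{prox}}

\title{The Exact Convergence Rate of the Extrapolated Proximal Gradient Method with Adaptive Restart}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Extrapolated proximal gradient methods are commonly run with a safeguard that cuts the momentum when it ceases to help. The classical safeguards are the function, gradient and speed restart rules. They need no problem parameters, but how much acceleration they retain in the worst case has remained unknown. We determine it. On convex composite problems, FISTA with any of the three rules reduces the objective gap at the rate $N^{-3/2}$ in $N$ iterations, and this order is attained for each rule. Thus adaptive restart always accelerates, but it is not optimal. The upper bound is independent of the dimension and, with a line search, needs only a locally Lipschitz gradient and no boundedness assumption. Under quadratic growth with condition number $\kappa$, the exact complexity of the speed rule is $\Theta(\kappa^{2/3}\log(1/\varepsilon))$. For Kurdyka-{\L}ojasiewicz exponents above $1/2$, this rule multiplies the classical rate exponent by at least $3/2$.
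\end{abstract}

\section{Introduction}

We study the convex composite problem
\begin{equation}\label{prob}
\min_{x\in\R^n}\ F(x):=f(x)+P(x),
\end{equation}
where $f$ is convex with a locally Lipschitz gradient and $P$ is proper, closed and convex. For globally Lipschitz $\nabla f$, the proximal gradient (PG) method reduces the objective gap at the rate $N^{-1}$. Nesterov's extrapolation \cite{N83}, in the form of FISTA \cite{BT}, improves this to $N^{-2}$. Since momentum causes oscillations, it is often combined with a test that reduces it when necessary.

One approach is a line search that enforces sufficient decrease of a potential function. Yang, Hu and Liu \cite{YHL} developed such a method, nexPGA, which needs no problem parameters and no global Lipschitz constant. Under the Kurdyka-{\L}ojasiewicz (KL) property they proved convergence, even for nonconvex problems. Their rates coincide with those known without extrapolation \cite{AB}, so the acceleration that motivates the method is supported only by experiments. This is unavoidable: a sufficient decrease test of this type cannot guarantee an order better than $N^{-1}$ on convex problems (Proposition~\ref{prop-nex}).

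The other approach is \emph{adaptive restart}. One runs FISTA and resets the momentum as soon as the new iterate $x_k$, computed from the extrapolated point $y_k$, satisfies a test:
\begin{equation}\label{rules}
\begin{array}{ll}
\text{function rule:}& F(x_k)>F(x_{k-1}),\\[2pt]
\text{gradient rule:}& \ip{y_k-x_k}{x_k-x_{k-1}}>0,\\[2pt]
\text{speed rule:}& \|x_k-x_{k-1}\|<\|x_{k-1}-x_{k-2}\|\ \text{ and }\ k\ge k_{\min}.
\end{array}
\end{equation}
Here $k$ counts the steps since the last restart, and $k_{\min}\ge3$ is fixed. The first two rules are due to O'Donoghue and Cand\`es \cite{OC}, and the third to Su, Boyd and Cand\`es \cite{SBC}. They are in wide use; see, e.g., \cite{WCP}.

The theory of these rules is limited. The analysis in \cite{OC} concerns quadratics. Linear convergence under strong convexity was proved for the speed-restarted differential equation \cite{SBC} and for gradient restart \cite{BCLS}, without an accelerated dependence on the condition number. Moursi, Pavlovic and Vavasis \cite{MPV} showed that gradient restart preserves the $N^{-2}$ bound in dimension one. Hinder and Lubin \cite{HL} observed numerically that the function rule can perform poorly on a separable problem. Accelerated rates are available for other mechanisms, which keep the momentum counter \cite{GB}, schedule the restarts or estimate the growth constant \cite{ACDLR,FQ,RA}, or run several copies in parallel \cite{RG}. Recent advances on point convergence \cite{BFN,JR} and on local acceleration \cite{FY} concern methods without restart. To the best of our knowledge, for general convex problems no bound of order better than $N^{-1}$ was known for any rule in \eqref{rules}, and the order $N^{-2}$ had not been excluded.

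We show that the answer is the same for all three rules and lies strictly in between. Our contributions are as follows.
\begin{itemize}
\item We prove $F(x^N)-\min F=\mathcal O(N^{-3/2})$ for \emph{every} rule that restarts only when the step length fails to increase (Theorem~\ref{thm-main}). This includes the three rules above. With a line search, local Lipschitz continuity of $\nabla f$ suffices.
\item For the speed rule, we prove the complexity $\mathcal O(\kappa^{2/3}\log(1/\varepsilon))$ under quadratic growth. For a KL exponent $\theta\in(\frac12,1)$ we obtain the rate $N^{-3/(2(2\theta-1))}$, compared with $N^{-1/(2\theta-1)}$ in \cite{YHL} (Theorem~\ref{thm-kl}).
\item We construct separable problems, smooth or nonsmooth, on which each of the three rules has a gap of order $N^{-3/2}$ and needs $\Omega(\kappa^{2/3}\log(1/\varepsilon))$ iterations (Theorem~\ref{thm-lower}).
\end{itemize}

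The exponent has a simple explanation. Let $T_j$ be the numbers of steps between restarts during a period in which the gap is halved to $\delta$, and let $R$ bound the distance to the solution set. The FISTA estimate suggests $\sum T_j^2\lesssim R^2/\delta$. A restart after $T$ steps should cost a fraction $1/T$ of the squared slope of $F$, which suggests $\sum1/T_j\lesssim1$. H\"older's inequality would then give $\sum T_j\lesssim(R^2/\delta)^{2/3}$. The difficulty is that the slope is not monotone. A long run with momentum can store energy that later triggers many early restarts, and this can recur at all scales. We therefore measure the slope through a Moreau envelope with a \emph{random} parameter, chosen so that the expected slope decreases. The algorithm itself is deterministic.

Section~\ref{sec-pre} introduces this slope. Section~\ref{sec-alg} describes the algorithm and analyzes the run between two restarts. Section~\ref{sec-rate} proves the rates, Section~\ref{sec-ex} gives the worst-case examples, and Section~\ref{sec-con} concludes.

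\section{Notation and preliminaries}\label{sec-pre}

Let $X^*$ be the set of minimizers of $F$, let $\Delta(x):=F(x)-\min F$, and let $t_+:=\max\{t,0\}$. For $\gamma\ge0$, the set $\partial_\gamma F(x)$ consists of all $d$ with $F(u)\ge F(x)+\ip d{u-x}-\gamma$ for every $u$. We use two standard rules, familiar from bundle methods \cite{HUL}. The pairs $(d,\gamma)$ with $d\in\partial_\gamma F(x)$ form a convex set. Moreover, for $x'\in\operatorname{dom}F$,
\begin{equation}\label{transport}
d\in\partial_\gamma F(x)\ \Longrightarrow\ d\in\partial_{\gamma'}F(x'),\qquad \gamma':=\gamma+F(x')-F(x)-\ip d{x'-x}.
\end{equation}

For $x\in\operatorname{dom}F$ and a \emph{window} $\Lambda>0$, define
\[
S(x,\Lambda):=\frac2\Lambda\max_u\Big\{F(x)-F(u)-\frac{\|u-x\|^2}{2\Lambda}\Big\}.
\]
This quantity also appears in the proximal Polyak-{\L}ojasiewicz inequality \cite{KNS}. It equals $\|\nabla F\|^2$ when $F$ is affine.

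\begin{lemma}[\textbf{Properties of the slope}]\label{lem-S}
Let $x,x'\in\operatorname{dom}F$.
\begin{itemize}
\item[\rm(i)] $S(x,\Lambda)=\min\{\|d\|^2+2\gamma/\Lambda: d\in\partial_\gamma F(x)\}$. In particular, $S$ is nonincreasing in $\Lambda$, and $S(x,\Lambda)\le2\Delta(x)/\Lambda$.
\item[\rm(ii)] For $\Lambda\ge\ell>0$, with the first term on the right omitted if $\Lambda=\ell$,
\[
\Lambda S(x,\Lambda)\ge(\Lambda-\ell)S(x',\Lambda-\ell)+2(F(x)-F(x'))-\|x-x'\|^2/\ell .
\]
\item[\rm(iii)] If $\Delta(x)\ge\delta>0$, $\dist(x,X^*)\le R$ and $\Lambda\le KR^2/\delta$ with $K\ge1$, then $S(x,\Lambda)\ge\delta^2/(KR^2)$.
\end{itemize}
\end{lemma}
\begin{proof}
If $d\in\partial_\gamma F(x)$, the maximand is at most $\gamma+\Lambda\|d\|^2/2$. Equality holds for the maximizer $u$, with $d=(x-u)/\Lambda\in\partial F(u)$ and $\gamma$ given by \eqref{transport}. This proves (i). Statement (ii) follows from $\|u-x\|^2/\Lambda\le\|u-x'\|^2/(\Lambda-\ell)+\|x'-x\|^2/\ell$, or from the choice $u=x'$ if $\Lambda=\ell$. For (iii), increase $\Lambda$ to $KR^2/\delta$ and take a nearest minimizer as $u$.
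\end{proof}

\section{An extrapolated proximal gradient algorithm with adaptive restart}\label{sec-alg}

The method is given in Algorithm~\ref{alg}. We work under the following assumptions.

\begin{assumption}\label{asA}
Either $t_k=(k+1)/2$, or $t_1=1$ and $t_{k+1}=\big(1+\sqrt{1+4t_k^2}\big)/2$. Moreover, $\beta_1=0$ and $\beta_{k+1}=(t_k-1)/t_{k+1}$. The restart rule fires only if $k\ge3$ and $\|x_k-x_{k-1}\|\le\|x_{k-1}-x_{k-2}\|$.
\end{assumption}

\begin{assumption}\label{asB}
The function $f:\R^n\to\R$ is convex with a locally Lipschitz gradient, $P$ is proper, closed and convex, and $X^*\ne\emptyset$.
\end{assumption}

\begin{algorithm}[ht]
\caption{FISTA with adaptive restart and line search}\label{alg}
\textbf{Input:} $x^0\in\R^n$, $\lambda=\lambda_0>0$, $\vartheta\in(0,1)$. Set $x_0=x_{-1}=x^0$, $k=1$, $N=0$.
\begin{description}
\item[Step 1.] Compute $y_k=x_{k-1}+\beta_k(x_{k-1}-x_{k-2})$ and $x_k=\prox_{\lambda P}(y_k-\lambda\nabla f(y_k))$.
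\item[Step 2.] If the inequality
\begin{equation}\label{ls}
\frac{\lambda}{2\vartheta}\|\nabla f(y_k)-\nabla f(x_k)\|^2\le f(y_k)-f(x_k)-\ip{\nabla f(x_k)}{y_k-x_k}
\end{equation}
fails, halve $\lambda$, set $x_0,x_{-1}\leftarrow x_{k-1}$ and $k\leftarrow1$, and go to Step 1.
\item[Step 3.] Set $N\leftarrow N+1$ and $x^N=x_k$. If the restart rule fires, set $x_0,x_{-1}\leftarrow x_k$ and $k\leftarrow1$. Otherwise set $k\leftarrow k+1$. Go to Step 1.
\end{description}
\end{algorithm}

If $\nabla f$ is globally $L$-Lipschitz and $\lambda_0\le\vartheta/L$, then \eqref{ls} always holds, and Algorithm~\ref{alg} is the classical fixed-step method. The accepted steps between two resets of $k$ form an \emph{epoch}. An epoch is \emph{complete} if it is ended by the restart rule.

Throughout, $c,C>0$ denote constants depending only on $\vartheta$ and the choice of $\{t_k\}$, and $\asymp$ denotes equality up to such constants. Within an epoch we normalize $\lambda=1$ by replacing $F$ with $\lambda F$, and we write
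\begin{gather*}
p_k:=x_k-x_{k-1},\qquad G_k:=y_k-x_k=\beta_kp_{k-1}-p_k,\qquad r_k:=\nabla f(y_k)-\nabla f(x_k),\\
\varepsilon_k:=f(x_k)-f(y_k)-\ip{\nabla f(y_k)}{x_k-y_k}.
\end{gather*}

\begin{lemma}[\textbf{Basic estimates}]\label{lem-basic}
The following statements hold for the accepted steps of an epoch.
\begin{itemize}
\item[\rm(i)] $G_k\in\partial_{\varepsilon_k}F(x_k)$ and $G_k-r_k\in\partial F(x_k)$. Moreover, $\|r_k\|\le2\|G_k\|$, and
\[
0\le\varepsilon_k\le\ip{r_k}d+\tfrac\vartheta2\|G_k-d\|^2\quad\text{for every }d\in\R^n.
\]
\item[\rm(ii)] $F(x_k)+\frac12\|p_k\|^2\le F(x_{k-1})+\frac12\beta_k^2\|p_{k-1}\|^2$. Hence $F(x_k)\le F(x_0)$, and all three rules in \eqref{rules} satisfy Assumption~\ref{asA}.
\item[\rm(iii)] Let $x^*\in X^*$, $z_0:=x_0$ and $z_k:=x_{k-1}+t_kp_k$. The sequence
\[
\mathcal E_0:=\tfrac12\|x_0-x^*\|^2,\qquad \mathcal E_k:=t_k^2\Delta(x_k)+\tfrac12\|z_k-x^*\|^2
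\]
is nonincreasing. For $j\le k$, the points $x_k$ and $y_{k+1}$ lie in the convex hull of $x_j,z_j,\dots,z_k$. In particular, they lie within distance $\|x_0-x^*\|$ of $x^*$.
\end{itemize}
\end{lemma}
\begin{proof}
The inclusions follow from $G_k-\nabla f(y_k)\in\partial P(x_k)$ and the convexity of $f$. By \eqref{ls}, $0\le\varepsilon_k\le\ip{r_k}{G_k}-\|r_k\|^2/(2\vartheta)$, which gives the rest of (i). In particular, $\varepsilon_k\le\frac12\|G_k\|^2$.

The subgradient inequality at $x_{k-1}$ now reads $F(x_k)-F(x_{k-1})\le\ip{G_k}{p_k}+\frac12\|G_k\|^2$. Its right side equals $\frac12(\beta_k^2\|p_{k-1}\|^2-\|p_k\|^2)$. Thus the function and gradient tests both imply $\|p_k\|<\beta_k\|p_{k-1}\|$, which also forces $k\ge3$ since $\beta_1=\beta_2=0$. This proves (ii).

Statement (iii) is the usual FISTA estimate \cite{BT,CD}. Add the subgradient inequalities at $x_{k-1}$ and $x^*$ with weights $t_k^2-t_k$ and $t_k$, and use $z_k=z_{k-1}-t_kG_k$ and $t_k^2-t_k\le t_{k-1}^2$. Finally, $x_k=(1-t_k^{-1})x_{k-1}+t_k^{-1}z_k$ and $y_k=(1-t_k^{-1})x_{k-1}+t_k^{-1}z_{k-1}$.
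\end{proof}

\begin{lemma}[\textbf{Well-definedness of the line search}]\label{lem-ls}
The step size is halved only finitely many times.
\end{lemma}
\begin{proof}
Fix $x^*\in X^*$. By Lemma~\ref{lem-basic}(iii), all extrapolated points lie within distance $\|x^0-x^*\|$ of $x^*$. A trial point satisfies $\|x_k-x^*\|\le\|y_k-x^*\|+\lambda_0\|\nabla f(y_k)-\nabla f(x^*)\|$. So all these points lie in a fixed ball of radius $\rho$ about $x^*$. Let $L>0$ be a Lipschitz constant of $\nabla f$ on the concentric ball of radius $3\rho$. This ball contains $u=y_k-(\nabla f(y_k)-\nabla f(x_k))/L$. Comparing the convexity lower bound for $f(u)$ from $x_k$ with the descent-lemma upper bound from $y_k$ proves \eqref{ls} whenever $\lambda\le\vartheta/L$.
\end{proof}

Define $b_0:=0$, $b_k:=1+\beta_kb_{k-1}$ and $\tau_k:=b_1+\dots+b_k$. If $F$ is affine with gradient $d$, then $p_k=-b_kd$ and $x_k=x_0-\tau_kd$. So $k$ steps cover the time $\tau_k$ of the gradient flow.

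\begin{lemma}[\textbf{Momentum coefficients}]\label{lem-b}
We have $c_0:=\inf_{k\ge3}(b_k-b_{k-1})\in(0,\frac14]$, $b_k\asymp k$ and $\tau_k\asymp k^2$. For $k\ge1$,
\begin{equation}\label{b-ineq}
(1-\beta_{k+1}^2)b_k\ge\tfrac34,\qquad(1-\beta_{k+1}^2)b_{k+1}\ge1 .
\end{equation}
As $k\to\infty$,
\begin{equation}\label{b-lim}
(1-\beta_{k+1}^2)b_k\to\tfrac32,\qquad b_k-\beta_{k+1}b_{k+1}\to\tfrac12,\qquad b_k^2/\tau_k\to\tfrac12 .
\end{equation}
\end{lemma}
\begin{proof}
The increments $t_{k+1}-t_k$ are nonincreasing, lie in $[\frac12,1]$ and tend to $\frac12$. Hence $1-\beta_{k+1}=(1+t_{k+1}-t_k)/t_{k+1}$ is strictly decreasing and $k(1-\beta_{k+1})\to3$. The sequence $u_k=b_k/k$ satisfies
\[
(k+1)(u_{k+1}-u_k)=1-\big(1+k(1-\beta_{k+1})\big)u_k ,
\]
so $u_k\to\frac14$. This gives $b_{k+1}-b_k\to\frac14$ and \eqref{b-lim}. By induction, $b_{k+1}-b_k=\beta_{k+1}(b_k-b_{k-1})+(\beta_{k+1}-\beta_k)b_{k-1}>0$ for $k\ge2$, so $c_0>0$.

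Another induction gives $b_k\ge t_{k+1}/3$. Thus $(1-\beta)b_k\ge\frac12$ for $\beta=\beta_{k+1}$. It follows that $(1-\beta^2)b_k\ge\max\{1-\beta^2,\frac{1+\beta}2\}\ge\frac34$ and $(1-\beta^2)b_{k+1}\ge1-\beta^2+\beta\frac{1+\beta}2\ge1$.
\end{proof}

For the rest of this section, fix a complete epoch $x_0,\dots,x_T$ with $x_0\in\operatorname{dom}F$. Put $\ell:=\tau_T$ and
\[
\Omega:=\frac{2(F(x_0)-F(x_T))}{\ell}-\frac{\|x_0-x_T\|^2}{\ell^2}.
\]
Our goal is the following result. For affine $F$, all the slopes in it and $\Omega$ would be equal, so no constant factor may be lost in its proof.

\begin{proposition}[\textbf{Decrease of the slope over an epoch}]\label{prop-epoch}
There are constants $T_0$, $\Lambda_*$ and $c>0$, depending only on $\vartheta$ and $\{t_k\}$, such that
\begin{align}
(1+c/T)\,S(x_T,\tfrac34\ell)&\le S(x_0,\tfrac23\ell)&&\text{if }T\ge T_0,\label{epA}\\
(1+c/T)\,S(x_T,\tfrac43\ell)&\le\Omega&&\text{if }T\ge T_0,\label{epB}\\
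(1+c/T)\,S(x_T,\Lambda_*)&\le\Omega&&\text{if }T<T_0.\label{epC}
\end{align}
\end{proposition}

We compare the epoch with the motion on an affine function. Given a reference vector $d$, set $q_k:=-p_k/b_k$ and
\[
e_k:=q_k-d,\qquad g_k:=G_k-d,\qquad\tilde g_k:=g_k-r_k/b_k,\qquad\phi_k:=F(x_k)-\ip d{x_k}.
\]
Then $g_k=b_ke_k-\beta_kb_{k-1}e_{k-1}$, with the convention $e_0=0$. We measure the deviation by
\[
D:=\|e_T\|^2+\frac1\ell\sum_{k=1}^T\big(b_k\|e_k\|^2+\|g_k\|^2\big).
\]
Lemma~\ref{lem-basic}(i) gives $\phi_{k-1}-\phi_k\ge b_k\ip{g_k}{d+e_k}-\ip{r_k}d-\frac\vartheta2\|g_k\|^2$, that is,
\begin{equation}\label{energy}
\phi_{k-1}-\phi_k\ge b_k\ip{\tilde g_k}d+E_k,\qquad
2E_k:=\|b_ke_k\|^2-\beta_k^2\|b_{k-1}e_{k-1}\|^2+(1-\vartheta)\|g_k\|^2 .
\end{equation}
As a convex combination of $G_k$ and $G_k-r_k$, the vector $d+\tilde g_k$ belongs to $\partial_{\varepsilon_k}F(x_k)$. We transport these vectors to $x_T$ by \eqref{transport} and average them with weights $\alpha_k\ge0$ of sum one. With $W_k:=\sum_{i\le k}\alpha_i$ and $\nu_k:=\sum_{i\le k}\alpha_i\tilde g_i$, we obtain $d':=d+\nu_T\in\partial_\gamma F(x_T)$, where
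\begin{equation}\label{cert}
\gamma=\sum_{k=1}^T\Big[\alpha_k\varepsilon_k-W_{k-1}(\phi_{k-1}-\phi_k)+\alpha_k(\ell-\tau_k)\ip{\tilde g_k}d+b_k\ip{\nu_{k-1}}{e_k}\Big].
\end{equation}

The next lemma is the only place in the proof of Proposition~\ref{prop-epoch} where the restart test is used.

\begin{lemma}[\textbf{Gain from a restart}]\label{lem-gain}
Let $d'\in\partial_\gamma F(x_T)$, $\Lambda\ge\max\{\ell/2,4/c_0\}$ and $V:=\|d'\|^2+2\gamma/\Lambda$. Then, for every $\eta\in(0,1]$,
\[
S(x_T,\Lambda)\le\Big(1-\frac{c_0\eta}{2T}\Big)V+C\eta\big(D+\|d'-d\|^2\big).
\]
\end{lemma}
\begin{proof}
Put $q:=q_{T-1}$ and $D':=D+\|d'-d\|^2$. We have $(b_T-1)e_{T-1}=b_Te_T-g_T$ and $b_T-1\asymp T$. Hence $\|q-d'\|^2\le CD'$ and $\|G_T-d'\|^2\le CT^2D'$. The restart condition $b_T\|q_T\|\le b_{T-1}\|q\|$ yields
\[
\ip{G_T}q=\ip{b_Tq_T-\beta_Tb_{T-1}q}q\le(1-\beta_T)b_{T-1}\|q\|^2\le(1-c_0)\|q\|^2 .
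\]
Therefore, by Young's inequality,
\[
\ip{G_T-d'}{d'}=\ip{G_T-q}q+\ip{G_T-q}{d'-q}+\ip{q-d'}{d'}\le-\tfrac{c_0}2\|d'\|^2+CTD'.
\]
Let $\omega:=\eta/T$. Apply Lemma~\ref{lem-S}(i) to the pair $(1-\omega)(d',\gamma)+\omega(G_T,\varepsilon_T)$. This gives
\[
S(x_T,\Lambda)\le(1-c_0\omega)V+C\eta D'+\omega\|G_T\|^2/\Lambda .
\]
The conclusion follows from $\|G_T\|^2/\Lambda\le\frac{c_0}2\|d'\|^2+CD'$.
\end{proof}

For long epochs we use two choices of a number $a$ and a weight function $W$ on $[0,1]$:
\[
\textbf{Case 1:}\ \ a=\frac34,\ \ W(s)=\frac{9s+5s^2}{14};\qquad\qquad
\textbf{Case 2:}\ \ a=\frac43,\ \ W(s)=\frac{4s}{7-3s}.
\]
In both cases $W(0)=0$, $W(1)=1$ and $w:=W'>0$. Define
\[
A:=(a+1-s)w,\qquad M:=A-W,\qquad m:=w-sw',\qquad\Pi:=\tfrac34A-\tfrac s4A'-\tfrac s2w,
\]
and let $\Pi_*:=\min_{[0,1]}\Pi$. Direct computation gives the following values.
\[
\renewcommand{\arraystretch}{1.6}
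\begin{array}{c|cccccc}
&M&m&\Pi&\Pi_*&w(1)&A(0)\\\hline
\text{Case 1}&\frac{63-2s-60s^2}{56}&\frac9{14}&\frac{189-4s-120s^2}{224}&\frac{65}{224}&\frac{19}{14}&\frac98\\
\text{Case 2}&\frac43&\frac{28(7-9s)}{(7-3s)^3}&1-\frac{9s^2}{(7-3s)^2}&\frac7{16}&\frac74&\frac43
\end{array}
\]

\begin{lemma}[\textbf{Coercivity}]\label{lem-Q}
For $e\in L^2([0,1];\R^n)$ and $e_*\in\R^n$, put $Z:=\int_0^1me$ and
\[
\mathcal Q(e,e_*):=\Pi_*\|e\|_{L^2}^2+\frac{aw(1)}4\|e_*\|^2-\frac a8\|w(1)e_*+Z\|^2-\frac12\int_0^1\Big\langle e(s),\int_0^sme\Big\rangle ds .
\]
Then $\mathcal Q(e,e_*)\ge c(\|e\|_{L^2}^2+\|e_*\|^2)$ holds always in Case 1, and whenever $\int_0^1e=0$ in Case 2.
\end{lemma}
\begin{proof}
Let $w_1:=w(1)<2$. The two middle terms add up to
\[
\frac{aw_1(2-w_1)}8\Big\|e_*-\frac Z{2-w_1}\Big\|^2-\frac{a\|Z\|^2}{4(2-w_1)} .
\]
As $\|Z\|\le C\|e\|_{L^2}$, it suffices to bound $\mathcal Q$ without this first square from below by $c\|e\|_{L^2}^2$. In Case 1, what remains is $\frac{65}{224}\|e\|_{L^2}^2-\frac{63}{224}\|\int_0^1e\|^2$, which has such a bound.

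In Case 2, let $u(s):=\int_0^se$, so that $u(0)=u(1)=0$. Two integrations by parts turn the last term of $\mathcal Q$ into $-\frac14\int_0^1m'\|u\|^2$. This is nonnegative because $m'=-sw''\le0$. The substitution $v=7/(7-3s)$ gives
\[
\int_0^1m^2=\frac{16}{21}\int_1^{7/4}(3v-2v^2)^2\,dv=\frac{29}{140}.
\]
So what remains is at least $\big(\frac7{16}-\frac43\cdot\frac{29}{140}\big)\|e\|_{L^2}^2$, and this coefficient is positive.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-epoch}]
Steps 1--3 prove \eqref{epA} and \eqref{epB}, using Cases 1 and 2 respectively. Step 4 proves \eqref{epC}. The symbol $o(1)$ refers to $T\to\infty$ and is uniform in $k$ and in the problem data.

\emph{Step 1. Cancellation of the first-order terms.}
In Case 1, let $(d,\gamma_0)$ attain the minimum for $S(x_0,\frac23\ell)$ in Lemma~\ref{lem-S}(i), and put $I:=S(x_0,\frac23\ell)$. In Case 2, let $d:=(x_0-x_T)/\ell$, so that $\sum b_ke_k=0$, and put $I:=\Omega$.

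Let $s_k:=\tau_k/\ell$ and choose $W_k:=W(s_k)$ in \eqref{cert}. Let $w_k$ and $M_k$ be the means of $w$ and $M$ over $J_k:=(s_{k-1},s_k]$, and put $A_k:=(a+1-s_k)w_k$. Then
\[
\alpha_k=w_kb_k/\ell,\qquad\alpha_k(a\ell+\ell-\tau_k)=b_kA_k,\qquad A_k=W_{k-1}+M_k ,
\]
where the last identity follows from $M=((a+1-s)W)'$. Set $V:=\|d'\|^2+2\gamma/(a\ell)$. In the expansion of $\frac{a\ell}2(V-\|d\|^2)$, the coefficient of $\ip{\tilde g_k}d$ is $b_kA_k$. Hence \eqref{energy} and \eqref{cert} give
\begin{gather*}
\frac{a\ell}2\big(V-\|d\|^2\big)\le\sum_kM_k(\phi_{k-1}-\phi_k)-\ell Q,\\
Q:=\frac1\ell\sum_k\big[A_kE_k-b_k\ip{\nu_{k-1}}{e_k}-\alpha_k\varepsilon_k\big]-\frac a2\|\nu_T\|^2 .
\end{gather*}
In Case 1, the $M_k$ are decreasing and lie in $[0,\frac98]$, while $\phi_0-\phi_k\le\gamma_0$. Summation by parts shows that $\sum M_k(\phi_{k-1}-\phi_k)\le\frac98\gamma_0$. In Case 2, this sum equals $a(\phi_0-\phi_T)=\frac{a\ell}2(\Omega-\|d\|^2)$. In both cases,
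\begin{equation}\label{VQ}
V+\tfrac2aQ\le I .
\end{equation}

\emph{Step 2. A lower bound for $Q$.}
Put $\hat\nu_k:=\sum_{i\le k}\alpha_ig_i$. Summation by parts gives
\begin{equation}\label{nuhat}
\hat\nu_k=\frac{w_kb_k^2}\ell e_k+\frac1{2\ell}\sum_{i<k}m_ib_ie_i,\qquad m_i:=2(w_ib_i-\beta_{i+1}w_{i+1}b_{i+1}).
\end{equation}
By Lemma~\ref{lem-b}, $b_k^2/\ell=s_k/2+o(1)$ and $(1-\beta_{k+1})s_k=o(1)$. Indeed, for bounded $k$ all terms tend to zero. Taylor expansion then yields, for $k<T$,
\[
b_k(w_{k+1}-w_k)=\tfrac12s_kw'(s_k)+o(1),\qquad b_k(A_{k+1}-A_k)=\tfrac12s_kA'(s_k)+o(1).
\]
By \eqref{b-lim}, the step function equal to $m_k$ on $J_k$ for $k<T$, and to zero on $J_T$, is therefore uniformly bounded and converges to $m$ in $L^2$. In particular, $\|\hat\nu_T\|\le C\sqrt D$.

Next, $\|r_k\|\le2(\|d\|+\|g_k\|)$ and $\varepsilon_k\le\|d\|^2+\|g_k\|^2$. Since $\alpha_k\le Cb_k/\ell$, we obtain
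\begin{gather*}
\|\nu_k-\hat\nu_k\|\le C\big(\|d\|/T+\sqrt{D/T}\big),\qquad
\frac1\ell\sum_k\alpha_k\varepsilon_k\le\frac CT\big(D+\|d\|^2/T\big),\\
\frac1\ell\sum_kb_k\alpha_k\|g_k\|\|e_k\|\le CD/\sqrt T .
\end{gather*}
For the last bound we used $b_k\alpha_k\le C\sqrt{b_k/T}$. Thus we may drop $\varepsilon_k$ from $Q$, replace $\nu_T$ by $\hat\nu_T$, and replace $\nu_{k-1}$ by $\hat\nu_k$, with a total error $o(1)(D+\|d\|^2/T)$. Up to an error of this form, \eqref{energy} and \eqref{nuhat} show that $Q$ equals
\begin{equation}\label{Qexp}
\begin{aligned}
&\frac{1-\vartheta}{2\ell}\sum_kA_k\|g_k\|^2+\frac1\ell\sum_{k<T}\Pi_kb_k\|e_k\|^2+\frac{aw(1)}4\|e_T\|^2\\
&\qquad-\frac a2\|\hat\nu_T\|^2-\frac1{2\ell^2}\sum_{i<k}m_ib_ib_k\ip{e_i}{e_k},
\end{aligned}
\end{equation}
where
\begin{align*}
\Pi_k&:=\tfrac12(A_k-\beta_{k+1}^2A_{k+1})b_k-w_kb_k^2/\ell\\
&\phantom{:}=\Pi(s_k)+A(s_k)\big[\tfrac12(1-\beta_{k+1}^2)b_k-\tfrac34\big]+o(1).
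\end{align*}
For large $k$ the bracket is small, by \eqref{b-lim}. For bounded $k$ we have $s_k\to0$, and \eqref{b-ineq} gives $\Pi_k\ge\frac38A(0)-o(1)$. In both Cases 1 and 2, $\frac38A(0)>\Pi_*$. Hence $\Pi_k\ge\Pi_*-o(1)$ uniformly in $k$.

Let $e$ be the step function equal to $e_k$ on $J_k$. By \eqref{nuhat}, $\hat\nu_T=\frac12(w(1)e_T+Z)+o(1)\sqrt D$. The kernel of the double sum in \eqref{Qexp} converges in $L^2([0,1]^2)$ to that of the double integral in $\mathcal Q$. So the last four terms of \eqref{Qexp} are together at least $\mathcal Q(e,e_T)-o(1)D$. Since $A_k\ge c$, Lemma~\ref{lem-Q} now provides $c_1>0$ such that, for large $T$,
\begin{equation}\label{Qlow}
\tfrac2aQ\ge c_1D-o(1)\|d\|^2/T .
\end{equation}

\emph{Step 3. Long epochs.}
Put $U:=V+c_1D$. By Step 2, $\|d'-d\|^2\le C(D+\|d\|^2/T^2)$. Hence $\|d\|^2\le CU$ for large $T$, and \eqref{VQ} and \eqref{Qlow} give $(1-o(1)/T)\,U\le I$. Apply Lemma~\ref{lem-gain} with $\Lambda=a\ell$ and a sufficiently small constant $\eta$. This yields
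\[
S(x_T,a\ell)\le\Big(1-\frac{c_0\eta}{2T}\Big)V+\frac{c_1}2D+\frac C{T^2}U\le\Big(1-\frac cT\Big)U
\]
for large $T$. Inequalities \eqref{epA} and \eqref{epB} follow, and this fixes $T_0$.

\emph{Step 4. Short epochs.}
Let $T<T_0$. Take $d:=\ell^{-1}\sum(b_kG_k-r_k)$ and $\alpha_k:=b_k/\ell$. Then $\sum b_k\tilde g_k=0$ and $d'=d$. Summing \eqref{energy} gives
\[
\ell\,\Omega=2(\phi_0-\phi_T)+\ell\|d\|^2-\frac1\ell\Big\|\sum_kb_ke_k\Big\|^2\ge\ell\|d\|^2+2\sum_kE_k-\frac1\ell\Big\|\sum_kb_ke_k\Big\|^2 .
\]
By \eqref{b-ineq}, $1+\sum_{k<T}(1-\beta_{k+1}^2)^{-1}\le\ell$. The Cauchy-Schwarz inequality therefore gives
\[
\frac1\ell\Big\|\sum_kb_ke_k\Big\|^2\le\|b_Te_T\|^2+\sum_{k<T}(1-\beta_{k+1}^2)\|b_ke_k\|^2=2\sum_kE_k-(1-\vartheta)\sum_k\|g_k\|^2 .
\]
Each $e_k$ is a linear combination of $g_1,\dots,g_k$, and $T$ is bounded. Thus $\Omega\ge\|d\|^2+c_2D$ for a constant $c_2>0$. Also, \eqref{energy} and \eqref{cert} give $\gamma\le C(\|d\|^2+D)$. For a small constant $\eta$ and large $\Lambda_*$, Lemma~\ref{lem-gain} yields
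\[
S(x_T,\Lambda_*)\le\Big(1-\frac{c_0\eta}{2T_0}\Big)\|d\|^2+\frac{c_2}2D+\frac C{\Lambda_*}\big(\|d\|^2+D\big).
\]
If $\Lambda_*$ is a sufficiently large constant, the right side is at most $(1-c)\Omega$. This proves \eqref{epC}.
\end{proof}

\section{The convergence rate analysis}\label{sec-rate}

Consider consecutive complete epochs $j=0,\dots,J-1$ with $\lambda=1$. Epoch $j$ goes from $X_j\in\operatorname{dom}F$ to $X_{j+1}$ in $T_j$ steps, and we put $\ell_j:=\tau_{T_j}$. Starting from a number $\Lambda_0>0$, we generate random windows $\Lambda_j$ as follows.
\begin{itemize}
\item[(a)] If $T_j\ge T_0$ and $\Lambda_j\le\frac23\ell_j$, then $\Lambda_{j+1}:=\frac34\ell_j$.
\item[(b)] Otherwise, with probability $\min\{1,\ell_j/\Lambda_j\}$, let $\Lambda_{j+1}:=\frac43\ell_j$ if $T_j\ge T_0$, and $\Lambda_{j+1}:=\Lambda_*$ if $T_j<T_0$. With the remaining probability, let $\Lambda_{j+1}:=\Lambda_j-\ell_j$.
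\end{itemize}
Each $\Lambda_j$ takes finitely many values. The function $H_j(t):=\mathbb E\min\{1,t/\Lambda_j\}$ is concave and nondecreasing, and it equals $1$ for large $t$.

In case (a), we use \eqref{epA} and the monotonicity of $S$. In case (b), we apply Lemma~\ref{lem-S}(ii) with the window $\max\{\Lambda_j,\ell_j\}$, followed by \eqref{epB} or \eqref{epC}. Together these give
\begin{equation}\label{super}
\mathbb E\,S(X_{j+1},\Lambda_{j+1})+\frac{c\,H_j(\ell_j)}{T_j}\,S\big(X_{j+1},\max\{\tfrac43\ell_j,\Lambda_*\}\big)\le\mathbb E\,S(X_j,\Lambda_j).
\end{equation}
Thus epoch $j$ is charged with the weight $H_j(\ell_j)$. The next lemma shows that these weights cannot be small too often. The numerical constants in Proposition~\ref{prop-epoch} were chosen for this purpose.

\begin{lemma}[\textbf{Size of the weights}]\label{lem-window}
For arbitrary epoch lengths,
\[
\sum_j\frac{\ell_j}{\sqrt{H_j(\ell_j)}}\le C\Big(\Lambda_0+\sum_j\ell_j\Big).
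\]
\end{lemma}
\begin{proof}
Let $\Phi_j:=\int_{\Lambda_*}^\infty(H_j(t)^{-1/2}-1)\,dt\ge0$ and $h_j:=H_j(\Lambda_*+\ell_j)$. Then $\Phi_0\le\Lambda_0$, and $h_j\le(1+\Lambda_*)H_j(\ell_j)$ by concavity and $\ell_j\ge1$. So it suffices to prove
\begin{equation}\label{bellman}
\Phi_{j+1}-\Phi_j\le\ell_j-\frac{\ell_j}{30\sqrt{h_j}} .
\end{equation}
We start from the identity
\begin{equation}\label{split}
\Phi_{j+1}-\Phi_j=\ell_j-\int_{\Lambda_*}^{\Lambda_*+\ell_j}H_j^{-1/2}+\int_{\Lambda_*}^\infty\big[H_{j+1}(t)^{-1/2}-H_j(t+\ell_j)^{-1/2}\big]dt .
\end{equation}
If $T_j<T_0$, then $H_{j+1}(t)=H_j(t+\ell_j)$ for $t\ge\Lambda_*$, and \eqref{bellman} follows.

Let $T_j\ge T_0$, and rescale all windows, including $\Lambda_*$, so that $\ell_j=1$. Put $\pi:=\mathbb P(\Lambda_j\le\frac23)$ and $\rho:=(H_j(1)-\pi)/h_j\in[0,1]$. Then $\pi/h_j\le1-\rho$. The update rule gives
\[
H_{j+1}(t)=H_j(t+1)-\pi\big(1-\tfrac43t\big)_+-\rho h_j\big(1-\tfrac34t\big)_+ .
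\]
Define $\chi_b(t):=(\sqrt{b/t}-1)_+$, whose integral over $(0,\infty)$ is $b$. For $t\ge\Lambda_*$ we have $H_j(t+1)\ge h_j$. For fixed $y\ge0$, the function $x\mapsto(x-y)^{-1/2}-x^{-1/2}$ is nonincreasing. Hence the last integrand in \eqref{split} is at most
\begin{align*}
&h_j^{-1/2}\Big[\big((1-\rho)\min\{1,\tfrac43t\}+\rho\min\{1,\tfrac34t\}\big)^{-1/2}-1\Big]\\
&\qquad\le h_j^{-1/2}\big[(1-\rho)\chi_{3/4}(t)+\rho\chi_{4/3}(t)\big],
\end{align*}
by the convexity of $x^{-1/2}$.

For $\Lambda>\frac23$ we have $1/\Lambda\le\frac32\min\{1,1/\Lambda\}$. Therefore $H_j(t)\le h_j(1-\rho+\frac32\rho t)$. On $[\Lambda_*,\Lambda_*+1]$ we also have $H_j\le h_j$, so there
\[
H_j(t)^{-1/2}\ge h_j^{-1/2}(1+\psi(t)),\qquad\psi(t):=\big((1-\rho+\tfrac32\rho t)^{-1/2}-1\big)_+ .
\]
The function $\psi$ vanishes for $t\ge\frac23$, and $\psi\le\chi_{2/3}\le\chi_{3/4}\le\chi_{4/3}$. Thus $(1-\rho)\chi_{3/4}+\rho\chi_{4/3}-\psi$ is nonnegative, and we may extend its integral to $(0,\infty)$. With $v:=\sqrt{1-\rho}$, we have $\int_0^\infty\psi=\frac4{3(1+v)}-\frac23$. Consequently,
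\[
\sqrt{h_j}\,(\Phi_{j+1}-\Phi_j-1)\le1-\frac{7v^2}{12}-\frac4{3(1+v)}\le-\frac5{27}+\frac{16v}{27}-\frac{7v^2}{12}\le-\frac1{30}.
\]
The middle inequality uses the tangent of the convex function $4/(3(1+v))$ at $v=\frac12$. This proves \eqref{bellman}.
\end{proof}

\begin{proposition}[\textbf{Cost of halving the gap}]\label{prop-phase}
Suppose that $J\ge1$, $0<\delta\le\Delta(X_J)$, $\Delta(X_0)\le2\delta$ and $\dist(X_0,X^*)\le R$. Then $\sum_{j<J}T_j\le C(R^2/\delta)^{2/3}$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem-basic}, every $X_j$ satisfies $\Delta(X_j)\ge\delta$ and $\dist(X_j,X^*)\le R$, and $2t_{T_j}^2\le R^2/\delta$. Hence $\max\{\frac43\ell_j,\Lambda_*\}\le CR^2/\delta$, and Lemma~\ref{lem-S}(iii) gives
\[
S\big(X_{j+1},\max\{\tfrac43\ell_j,\Lambda_*\}\big)\ge c\,\delta^2/R^2 .
\]
By \eqref{epB} and \eqref{epC}, it follows that $F(X_j)-F(X_{j+1})\ge c\,\ell_j\delta^2/R^2$. Thus $\sum\ell_j\le CR^2/\delta$.

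Choose $\Lambda_0:=R^2/\delta$, so that $S(X_0,\Lambda_0)\le4\delta^2/R^2$. Summing \eqref{super} gives $\sum H_j(\ell_j)/T_j\le C$. H\"older's inequality, $T_j^2\asymp\ell_j$ and Lemma~\ref{lem-window} now yield
\[
\sum_jT_j\le\Big(\sum_j\frac{H_j(\ell_j)}{T_j}\Big)^{1/3}\Big(\sum_j\frac{T_j^2}{\sqrt{H_j(\ell_j)}}\Big)^{2/3}\le C\Big(\frac{R^2}\delta\Big)^{2/3}.\qedhere
\]
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm-main}
Suppose that Assumptions \ref{asA} and \ref{asB} hold. Let $R:=\dist(x^0,X^*)$, and let $h<\infty$ be the total number of halvings in Algorithm~\ref{alg}. Then
\[
F(x^N)-\min F\le\frac{C(1+h)^{3/2}R^2}{2^{-h}\lambda_0\,N^{3/2}}\qquad\text{for all }N\ge1,
\]
where $C$ depends only on $\vartheta$ and $\{t_k\}$. In particular, if $\nabla f$ is globally $L$-Lipschitz and $\lambda_0=\vartheta/L$, the gap is at most $CLR^2/N^{3/2}$.
\end{theorem}
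\begin{proof}
First suppose that $\lambda=1$ throughout, and let $\delta:=\Delta(x^N)>0$. By Lemma~\ref{lem-basic}(iii), the current epoch has used at most $C(R^2/\delta)^{1/2}$ steps, and $R^2/\delta\ge2$. By Lemma~\ref{lem-basic}(ii), the gaps at the ends of the earlier epochs are nonincreasing and at least $\delta$.

Group these epochs according to the interval $[\delta_i,2\delta_i)$, $\delta_i:=2^i\delta$, that contains their final gap. In a nonempty group, $R^2/\delta_i\ge2$, and the first epoch has at most $C(R^2/\delta_i)^{1/2}$ steps. Proposition~\ref{prop-phase} applies to the remaining epochs of the group. Hence
\[
N\le C\sum_{i\ge0}(R^2/\delta_i)^{2/3}\le C(R^2/\delta)^{2/3}.
\]

In general, at least $N/(1+h)$ consecutive iterations among the first $N$ use the same step size $\lambda\ge2^{-h}\lambda_0$. Take a maximal such stretch. It begins with zero momentum, within distance $R$ of $X^*$, so the bound just proved applies to it after rescaling. By Lemma~\ref{lem-basic}(ii), no later iterate has a larger objective value than its last point.
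\end{proof}

We turn to growth conditions. For convex functions, the KL property with exponent $\theta$ is locally equivalent to \eqref{growth} below \cite{BNPS}. We state the result for a constant step size, which by Lemma~\ref{lem-ls} covers the whole run after the last halving.

\begin{theorem}\label{thm-kl}
Suppose that Assumptions \ref{asA} and \ref{asB} hold, that $x^0\in\operatorname{dom}F$, and that Algorithm~\ref{alg} uses the speed rule with a step size $\lambda$ that is never halved. Suppose that, for some $\mu>0$ and $\theta\in[\frac12,1)$, every iterate $x$ satisfies
\begin{equation}\label{growth}
\Delta(x)\ge\mu\dist(x,X^*)^{1/(1-\theta)} .
\end{equation}
\begin{itemize}
\item[\rm(i)] If $\theta=\frac12$, then $\Delta(x^N)\le3\Delta(x^0)\exp\big(-c\min\{1,\lambda\mu\}^{2/3}N\big)$, where $c$ depends only on $\vartheta$, $\{t_k\}$ and $k_{\min}$.
\item[\rm(ii)] If $\theta\in(\frac12,1)$, then $\Delta(x^N)=\mathcal O\big(N^{-\frac3{2(2\theta-1)}}\big)$.
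\end{itemize}
\end{theorem}
\begin{proof}
Normalize $\lambda=1$. In this proof, constants may also depend on $k_{\min}$ and $\theta$. Put $\sigma:=1/(1-\theta)\ge2$ and $K(\delta):=1+\mu^{-2/\sigma}\delta^{2/\sigma-1}$.

\emph{Step 1.} We claim that the $k$-th iterate of any epoch satisfies
\begin{equation}\label{len}
k\le C\,K(\Delta(x_k))^{1/2}\qquad\text{if }\Delta(x_k)>0 .
\end{equation}
We may assume that $k$ exceeds a large constant. Let $j:=k_{\min}$, let $x^*$ be the minimizer nearest to $x_j$, and put $\rho:=\|x_j-x^*\|$. No restart occurred before step $k$, so
\[
\|p_{j-1}\|\le\|p_j\|\le\dots\le\|p_{k-1}\| .
\]
In particular, $\|G_j\|\le2\|p_j\|$. Since $\Delta(x_j)\le\rho\|G_j\|+\frac12\|G_j\|^2$, we get $\mathcal E_j\le C(\rho+\|p_j\|)^2$. Lemma~\ref{lem-basic}(iii) then gives
\[
\|p_j\|\le\|p_{k-1}\|=\|z_{k-1}-x_{k-2}\|/t_{k-1}\le C(\rho+\|p_j\|)/k .
\]
As $k$ is large, it follows that $\mathcal E_j\le C\rho^2$ and $\|p_i\|\le C\rho/k$ for $j\le i<k$. For $i:=\lfloor\eta k\rfloor\ge j$, with a small constant $\eta$, we therefore have $\dist(x_i,X^*)\ge\rho/2$. Thus
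\[
\mu(\rho/2)^\sigma\le\Delta(x_i)\le C\rho^2/k^2\qquad\text{and}\qquad\Delta(x_k)\le C\rho^2/k^2 .
\]
The second inequality shows that $\rho>0$. Eliminating $\rho$ gives $\mu\,\Delta(x_k)^{\sigma/2-1}k^\sigma\le C$, which proves \eqref{len}.

\emph{Step 2.} Let $\delta:=\Delta(x^N)>0$, and group the epochs as in the proof of Theorem~\ref{thm-main}. The current epoch and the first epoch of each group are bounded by \eqref{len}. For the other epochs of group $i$, condition \eqref{growth} allows the choice $R=(2\delta_i/\mu)^{1/\sigma}$ in Proposition~\ref{prop-phase}. Hence
\[
N\le C\sum_{i\ge0:\ \delta_i\le\Delta(x^0)}K(\delta_i)^{2/3}.
\]
If $\sigma=2$, this reads $N\le C(1+1/\mu)^{2/3}\big(1+\log(\Delta(x^0)/\delta)\big)$, which proves (i). If $\sigma>2$, the sum is $\mathcal O(\delta^{-2(2\theta-1)/3})$ as $\delta\to0$, because $1-2/\sigma=2\theta-1$. This proves (ii).
\end{proof}

\begin{remark}[\textbf{The step size $1/L$ for smooth problems}]\label{rem-smooth}
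Let $P=0$ and let $\nabla f$ be globally $L$-Lipschitz. Both theorems then also hold for the fixed step $\lambda=1/L$, with Step 2 omitted. Indeed, $\lambda f$ is the Moreau envelope, with parameter $1$, of a proper closed convex function $\tilde F$ \cite{M65}. Thus $y-\lambda\nabla f(y)=\prox_{\tilde F}(y)$ and $\lambda f\le\tilde F$, and the two functions have the same minimum and minimizers. Lemma~\ref{lem-basic}(ii) remains valid for $f$ by the descent lemma, so the three rules satisfy Assumption~\ref{asA}. It remains to apply the theorems to $\tilde F$ with zero smooth part. In Theorem~\ref{thm-kl}, the initial value enters only as an upper bound for the later values, and here $\tilde F(x^N)\le\lambda f(x^0)$ for $N\ge1$.
\end{remark}

\section{Worst-case examples}\label{sec-ex}

We first show that Theorem~\ref{thm-main} and Theorem~\ref{thm-kl}(i) are sharp. In our example, the coordinates hit walls one after another, and each collision discards the momentum of all the others. A separable function was also used in the experiment of \cite{HL}. In this section, constants may depend on $k_{\min}$.

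\begin{theorem}\label{thm-lower}
For every sufficiently large integer $K$ and every $\bar N$, there are $\mu\asymp K^{-3}$, a $\mu$-strongly convex function $F$ and a point $x^0$ with the following property. For $f=0$, $P=F$, $\lambda=1$ and each rule in \eqref{rules},
\[
\Delta(x^N)\ge c\,e^{-C\mu^{2/3}N}\max\big\{\Delta(x^0),\ \mu\dist(x^0,X^*)^2\big\}\qquad\text{for all }N\le\bar N .
\]
The same bound holds for a smooth problem with $P=0$, a $1$-Lipschitz gradient and strong convexity modulus $\mu/(1+\mu)$, solved with the fixed step $\lambda=1$.
\end{theorem}

Taking $K\asymp\sqrt N$ gives a gap of at least $c\dist(x^0,X^*)^2/N^{3/2}$. For fixed $K$ and $\kappa=1/\mu$, reducing the gap by a small factor $\varepsilon$ takes $\Omega(\kappa^{2/3}\log(1/\varepsilon))$ iterations.

\begin{proof}
\emph{Step 1. Construction.}
Let $T$ be the least integer with $b_T\ge40K$, and put $\mu:=1/(K\tau_T)$. Then $T\asymp K$ and $\mu\asymp K^{-3}$. Consider one epoch on the scalar function $\mu\xi^2/2$, starting from $\xi_0=1$. Its steps $v_k:=\xi_{k-1}-\xi_k$ satisfy $v_k=\beta_kv_{k-1}+\mu\xi_k$. By induction, for $1\le k\le T$,
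\[
1-\tfrac1K\le\xi_k<1,\qquad(1-\tfrac1K)\mu b_k\le v_k\le\mu b_k .
\]
Hence $v_k-v_{k-1}\ge\mu(b_k-b_{k-1}-1/K)>0$ for $3\le k\le T$, provided that $K>1/c_0$. Also, $v_T\ge20K\mu$, and $\omega:=\xi_T\le1-\frac1{2K}$.

Let $n:=\lceil\bar N/T\rceil+2K$. For $1\le i\le n$, define
\begin{gather*}
x_i^0:=(1-\tfrac1K)^i,\qquad a_i:=x^0_i\omega^{i-1},\qquad\bar x_i:=a_i\xi_{T-1},\qquad\delta_i:=a_iv_T/3,\\
\sigma_i:=2(1+\mu)\delta_i,\qquad F(x):=\sum_{i=1}^n\Big[\frac\mu2x_i^2+\sigma_i(\bar x_i-x_i)_+\Big].
\end{gather*}
Since $\delta_i\ge\mu\bar x_i$, the minimizer is $\bar x$. In coordinate $i$, the proximal map sends $y$ to the median of $y/(1+\mu)$, $\bar x_i$ and $(y+\sigma_i)/(1+\mu)$. For the smooth problem we take the Moreau envelope of $F$ with parameter $1$, whose gradient step is the same map.

\emph{Step 2. Every epoch has $T$ steps.}
We claim that, at the start of epoch $j\ge1$, each coordinate $i\ge j$ equals $x_i^0\omega^{j-1}$, coordinate $j-1$ equals $\bar x_{j-1}-\delta_{j-1}$, and each earlier coordinate equals $\bar x_i$. This holds for $j=1$.

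Suppose it holds for some $j<n$. Coordinate $j-1$, if present, returns to $\bar x_{j-1}$ in one step. It then stays there because $\beta_2=0$, and the earlier coordinates do not move. For $k<T$, the coordinates $i\ge j$ equal $x_i^0\omega^{j-1}\xi_k$. So the step length increases for $3\le k<T$, and no rule fires.

At step $T$, the coordinates $i>j$ continue in the same way, while coordinate $j$ moves from $\bar x_j$ to $\bar x_j-\delta_j$. The latter move increases $F$ by at least $\delta_j^2$, and increases its envelope by $\delta_j^2/2=a_j^2v_T^2/18$. The other coordinates decrease either function by at most
\[
\mu v_T\,\omega^{2j-2}\sum_{i>j}(x_i^0)^2\le K\mu v_Ta_j^2\le a_j^2v_T^2/20 .
\]
Thus the function rule fires for both problems. Since $G_T\in\partial F(x_T)$, we have $\ip{G_T}{p_T}\ge F(x_T)-F(x_{T-1})>0$. So the gradient rule fires, and hence so does the speed rule. This proves the claim.

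\emph{Step 3. The gap.}
Let $N\le\bar N$ and $j:=\lceil N/T\rceil$. For $j+K<i\le j+2K$, coordinate $i$ of $x^N-\bar x$ is at least
\[
x_i^0\omega^j(1-\omega^K)\ge c\,e^{-4j/K}.
\]
By strong convexity, the gap in either problem is at least $c\mu Ke^{-8N/(KT)}$. Finally, $\Delta(x^0)\le\mu K$, $\|x^0-\bar x\|^2\le K$ and $KT\asymp\mu^{-2/3}$.
\end{proof}

For comparison, we verify the assertion about sufficient decrease tests made in the introduction. By \cite[Proposition 3.1]{YHL} and its proof, the iterates of nexPGA satisfy
\begin{equation}\label{suff}
F(x^N)+\rho\sum_{i<N}\|x^{i+1}-x^i\|^2\le F(x^0),
\end{equation}
where $\rho>0$ depends only on the input parameters of that method.

\begin{proposition}\label{prop-nex}
Let $N\ge1$, $R>0$, $F(x):=\rho R|x|/(2N)$ and $x^0=R$. Any iterates satisfying \eqref{suff} have $\Delta(x^N)\ge\rho R^2/(4N)$.
\end{proposition}
\begin{proof}
By the Cauchy-Schwarz inequality and \eqref{suff}, $\rho|x^N-x^0|^2/N\le\rho R|x^N-x^0|/(2N)$. Hence $x^N\ge R/2$.
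\end{proof}

\section{Conclusion}\label{sec-con}

On convex composite problems, the safeguard determines the worst-case order of an extrapolated PG method. The order is $N^{-2}$ with no safeguard, exactly $N^{-3/2}$ with the function, gradient or speed restart rule, and no better than $N^{-1}$ with a sufficient decrease test of the form \eqref{suff}. Under quadratic growth, the speed rule has the exact complexity $\Theta(\kappa^{2/3}\log(1/\varepsilon))$.

Our analysis uses convexity, and its constants are not optimized. Theorem~\ref{thm-kl} is proved only for the speed rule, because the bound \eqref{len} on the epoch length relies on that rule. We do not determine the exact linear rates of the function and gradient rules, although Theorem~\ref{thm-lower} shows that they cannot be optimal. The sharpness of Theorem~\ref{thm-kl}(ii) is also left open.

\end{document}
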